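\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\se}[1]{\medskip\paragraph{#1.---}}
\newcommand{\stm}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pneq}{\hat P_{\mathrm{neq}}}

\begin{document}

\title{Timescale for macroscopic equilibration of free fermions:\\
a short proof by comparison with a single particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hara and Koike proved that free fermions with nearest-neighbor hopping
on a periodic $d$-dimensional lattice of side $L$ reach a uniform
coarse-grained density on a timescale of order $L$, whatever the initial
state. We give a short, self-contained proof of their theorem, with the
same rates in time and system size and a better dependence on the number
of cells. A positivity argument bounds each Fourier mode of the many-body
density, in mean square, by the same mode for one particle released from
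a single site. The latter is estimated by a trigonometric identity and
one elementary integral. No density of states is needed, and all
dimensions are treated at once.
\end{abstract}
\maketitle

\se{1. Introduction}
The question of how unitary dynamics brings an isolated system to
equilibrium goes back to von Neumann~\cite{vN}, and it now has rigorous
answers in many settings (see, e.g., Refs.~\cite{T98,R08,GLMTZ}). Free
fermions are among the few concrete models in which macroscopic
equilibration can be proved without unverified
assumptions~\cite{ST,T25}. These results concern sufficiently long times
and do not identify a realistic timescale.

Hara and Koike~\cite{HK} found that timescale for the coarse-grained
density of free fermions on a lattice of side $L$. They showed that, for
every initial state, the nonequilibrium times occupy a vanishing fraction
of a window of length $\tau$ when $L$ and $\tau/L$ diverge, and they gave
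an explicit rate.

In this Letter we prove their theorem, including the rate, by a shorter
route. It rests on two observations. First, if the weight used for time
averaging has a positive Fourier transform, the many-body state can be
replaced by \emph{a single particle released from the origin}. The
coordinates of that particle move independently, so the problem is
automatically one-dimensional. Second, the difference of two frequencies
in the one-dimensional problem is a \emph{product} of trigonometric
factors. The required time average is then bounded by means of
\begin{equation}
 \int_0^1\!\!\int_0^1\frac{dx\,dy}{(1+Axy)^2}
 =\int_0^1\frac{dy}{1+Ay}=\frac{\log(1+A)}{A},
 \label{integral}
\end{equation}
valid for $A>0$, which accounts for the logarithm in their decay rate.

\se{1.1. Comparison with earlier proofs}
To our knowledge, Ref.~\cite{HK} contains the only earlier proof of
Theorem~1$'$ below. From it we take the setup, the expansion in density
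modes, the bound on fermion bilinears by their norm, and the use of a
smoothly averaged second moment with Markov's inequality. That proof
continues by turning the time average into an energy integral through a
convolution identity. It then bounds the number of levels in each energy
window, including those at the band edges (Lemma~5 there), integrates the
square of this number (Lemma~6), reduces $d\ge2$ to $d=1$ (Lemma~7), and
sums over shells of momenta (Lemma~8). Here the energy integral and the
level counting do not appear, the reduction of dimension amounts to
dropping factors of modulus at most one, and the momentum sums factorize.

Two later works build on Ref.~\cite{HK}. Li and Lemm~\cite{LL} apply level
counting to a long-range chain. They estimate the integral of the squared
count through the largest count, which gives decay as $\tau^{-1/2}$,
whereas Theorem~1$'$ calls for $\tau^{-1}\log\tau$. Benoist
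\emph{et al.}~\cite{BJPSV} obtain sharp fluctuation bounds for energy
eigenstates. They also give a short eigenstate version of the Hara--Koike
argument, in which the modes are separated by the triangle inequality, as
in our Section~4.3. Their bound on each mode uses an orthogonality that
fails for general states, and they do not treat finite times.

Our tools are classical. The positivity argument is a vector-valued form
of the majorant principle of Wiener and Montgomery~\cite{Mont}. Weights
with a nonnegative Fourier transform are familiar in the theory of
equilibration~\cite{MGLFS,Vikram}, and the weight of Ref.~\cite{HK} is one
of them. Lemma~3 is a lattice form of the Erd\H{o}s--Tur\'an--Koksma
inequality~\cite{Nied}. We prove each of these facts in the form we need.

\se{2. The setup and the main result}
We work with the model and the notion of equilibrium of Ref.~\cite{HK}.

\se{2.1. Free fermions on a lattice}
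Let $\Z_L=\Z/L\Z$ with $L\ge3$, and put $V=L^d$ and $\hbar=1$. The
coordinates $m^1,\dots,m^d$ of a point $\bm m\in\Z_L^d$ are taken in
$(-L/2,L/2]$. Given $0<\bar\rho\le1$, we place
$N=\lfloor\bar\rho V\rfloor$ spinless fermions on $\Z_L^d$, with
annihilation operators $\hat c_{\bm x}$ and occupation numbers
$\hat n_{\bm x}=\hat c^\dagger_{\bm x}\hat c_{\bm x}$. The Hamiltonian is
\begin{equation}
 \hat H=\sum_{\bm x\sim\bm y}\hat c^\dagger_{\bm x}\hat c_{\bm y}
 =\sum_{\bm k\in\Z_L^d}E_{\bm k}\,\hat a^\dagger_{\bm k}\hat a_{\bm k},
\end{equation}
where the first sum runs over ordered pairs of nearest neighbors, and
\[
 \hat a^\dagger_{\bm k}=\frac1{\sqrt V}\sum_{\bm x}
 e^{2\pi i\bm k\cdot\bm x/L}\hat c^\dagger_{\bm x},
 \quad
 E_{\bm k}=\sum_{\mu=1}^d2\cos\frac{2\pi k^\mu}{L}.
\]
For a normalized $N$-particle state $\Psi(0)$, we write
$\Psi(t)=e^{-i\hat Ht}\Psi(0)$ and
$\langle\hat X\rangle_t=\langle\Psi(t)|\hat X|\Psi(t)\rangle$.

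\se{2.2. Nonequilibrium subspace}
Choose an integer $1\le l\le L$ and set $n=\lceil L/l\rceil$. Let
$\mathcal C$ be any nonempty family of cells, each a translate of
$\{1,\dots,l\}^d$ in $\Z_L^d$. The density in a cell $B$ is
$\hat\rho_B=l^{-d}\sum_{\bm x\in B}\hat n_{\bm x}$. For a tolerance
$\varepsilon>0$, let $\Pneq$ project onto the span of the particle
configurations in which
\begin{equation}
 |\hat\rho_B-N/V|>\varepsilon\bar\rho
 \quad\text{for some }B\in\mathcal C .
 \label{neq}
\end{equation}
Throughout, an operator that is diagonal in the configuration basis is
treated as a function of the configuration. Absolute values and
inequalities for such operators are meant pointwise.

\se{2.3. Main result}
Define
\begin{equation}
 \delta=\delta(\tau,L)
 =\Bigl(\frac{\log(\tau/L)}{\tau/L}\Bigr)^{1/2}
 +\frac{(\log L)^d}{\sqrt L},
\end{equation}
which is the quantity $\delta_{1/2}(\tau,L)$ of Ref.~\cite{HK}. The
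nonequilibrium times in an interval $I$ form the set
\begin{equation}
 \mathcal T^{I}_\delta=\{t\in I:\ \langle\Pneq\rangle_t>\delta\},
\end{equation}
whose Lebesgue measure is denoted by $|\mathcal T^I_\delta|$.

\stm{Theorem 1} (Hara and Koike).
Fix $d$, $\bar\rho$, and $\varepsilon$, keep $n$ bounded, and let
$g(L)\to\infty$. Then
\begin{equation}
 \frac1\tau\bigl|\mathcal T^{[0,\tau]}_\delta\bigr|\to0
 \qquad(L\to\infty),
\end{equation}
uniformly in $\tau>Lg(L)$ and in the initial state $\Psi(0)$.

\smallskip
Since $[0,\tau]\subset[-\tau,\tau]$, and $\delta\to0$ uniformly in
$\tau>Lg(L)$, it is enough to prove the quantitative version.

\stm{Theorem 1$'$.}
Let $L\ge3$ and $\tau\ge2L$. For every initial state $\Psi(0)$,
\begin{equation}
 \frac1{2\tau}\bigl|\mathcal T^{[-\tau,\tau]}_\delta\bigr|
 \le K_d\,\frac{n^{2d}}{(\varepsilon\bar\rho)^2}\,\delta(\tau,L),
 \label{main}
\end{equation}
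where $K_d=44(8d+3)^{2d}$.

\se{Remarks}
(a) Theorem~1$'$ of Ref.~\cite{HK} is stated for odd $L>10^4$, odd $l$,
and a covering by $n^d$ cells, and it has $n^{3d}$ in place of $n^{2d}$.
It is therefore contained in \eqref{main}. We save a factor $n^d$ because
one operator controls all the cells simultaneously.

(b) As noted in Ref.~\cite{HK}, the order $L$ is optimal. Appendix~C
recalls an elementary reason, which is not used in the proof of the
theorems.

(c) The proof applies unchanged when the hopping carries a uniform phase,
as in Ref.~\cite{T25}. The phase only shifts the argument of the cosine
in \eqref{product}, and Appendix~B allows any shift.

\se{3. The key estimate for the time average}
We average with an exponential weight,
\begin{equation}
 [F(t)]_\tau=\frac1{2\tau}\int_{-\infty}^{\infty}e^{-|t|/\tau}F(t)\,dt .
\end{equation}
Its Fourier transform is positive:
\begin{equation}
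 [e^{i\omega t}]_\tau=h(\tau|\omega|),\qquad h(z)=\frac1{1+z^2}.
 \label{positive}
\end{equation}
For an operator $\hat X$, put
$\|\hat X\|_\tau=\bigl[\|\hat X\Psi(t)\|^2\bigr]_\tau^{1/2}$. This is an
$L^2$ norm of the function $t\mapsto\hat X\Psi(t)$, so it obeys the
triangle inequality.

The Fourier modes of the density are
\begin{equation}
 \hat\phi_{\bm m}
 =\frac1V\sum_{\bm x}e^{2\pi i\bm m\cdot\bm x/L}\,\hat n_{\bm x}
 =\frac1V\sum_{\bm k}\hat a^\dagger_{\bm k+\bm m}\hat a_{\bm k},
 \label{modes}
\end{equation}
for $\bm m\in\Z_L^d$. They are diagonal in the configuration basis. We
measure the nonuniformity of a configuration by
\begin{equation}
 \hat D=\sum_{\bm m\ne\bm0}\frac{|\hat\phi_{\bm m}|}{r(\bm m)},
 \qquad r(\bm m)=\prod_{\mu=1}^d\max\{1,|m^\mu|\}.
 \label{D}
\end{equation}

\stm{Proposition 2.}
Let $L\ge3$ and $\tau\ge2L$. For every initial state $\Psi(0)$,
\begin{equation}
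 \|\hat D\|_\tau\le4(8d+3)^d\,\delta(\tau,L).
\end{equation}

The cell densities are related to $\hat D$ by Fourier inversion, as shown
in Appendix~A.

\stm{Lemma 3.}
Every cell $B$ satisfies $|\hat\rho_B-N/V|\le n^d\hat D$.

\se{Proof of Theorem 1$'$, given Proposition 2}
By \eqref{neq} and Lemma~3,
$\Pneq\le n^{2d}\hat D^2/(\varepsilon\bar\rho)^2$. On
$\mathcal T_\delta^{[-\tau,\tau]}$ we have
$e^{-|t|/\tau}\langle\Pneq\rangle_t\ge\delta/e$. Hence
\[
 \frac{\delta}{e}\,\frac{|\mathcal T_\delta^{[-\tau,\tau]}|}{2\tau}
 \le\bigl[\langle\Pneq\rangle_t\bigr]_\tau
 \le\frac{n^{2d}}{(\varepsilon\bar\rho)^2}\,\|\hat D\|_\tau^2 .
\]
Proposition~2 and $16e<44$ give \eqref{main}. \qed

\se{4. Proof of Proposition 2}
We bound each mode separately and then add the bounds.

\se{4.1. Comparison with a single particle}
Fix $\bm m$, and set $\Omega_{\bm k}=E_{\bm k+\bm m}-E_{\bm k}$ and
$v_{\bm k}=\hat a^\dagger_{\bm k+\bm m}\hat a_{\bm k}\Psi(0)$. Fermionic
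creation and annihilation operators have norm one, so
$\|v_{\bm k}\|\le1$. From \eqref{modes} and
$e^{i\hat Ht}\hat a^\dagger_{\bm k}e^{-i\hat Ht}
=e^{itE_{\bm k}}\hat a^\dagger_{\bm k}$,
\[
 e^{i\hat Ht}\hat\phi_{\bm m}\Psi(t)
 =\frac1V\sum_{\bm k}e^{it\Omega_{\bm k}}v_{\bm k}.
\]
Take the squared norm and average using \eqref{positive}. Since $h\ge0$,
replacing every inner product by $1$ gives an upper bound:
\begin{align}
 \|\hat\phi_{\bm m}\|_\tau^2
 &=\frac1{V^2}\sum_{\bm k,\bm k'}
   h(\tau|\Omega_{\bm k}-\Omega_{\bm k'}|)\,
   \langle v_{\bm k'}|v_{\bm k}\rangle\notag\\
 &\le\frac1{V^2}\sum_{\bm k,\bm k'}
   h(\tau|\Omega_{\bm k}-\Omega_{\bm k'}|)\notag\\
 &=\Bigl[\Bigl|\frac1V\sum_{\bm k}e^{it\Omega_{\bm k}}\Bigr|^2\Bigr]_\tau .
 \label{majorant}
\end{align}
The initial state has dropped out. The quantity
$V^{-1}\sum_{\bm k}e^{it\Omega_{\bm k}}$ is the expectation of
$e^{2\pi i\bm m\cdot\bm x/L}$ at time $t$ for one particle started at the
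origin. Because $E_{\bm k}$ is a sum over coordinates, it equals
$\prod_{\mu=1}^dS_{m^\mu}(t)$, where
\begin{align}
 S_m(t)&=\frac1L\sum_{k\in\Z_L}e^{it\omega_m(k)},\notag\\
 \omega_m(k)&=2\cos\frac{2\pi(k+m)}L-2\cos\frac{2\pi k}L .
\end{align}
Each factor has modulus at most one, so we may keep just one of them:
\begin{equation}
 \|\hat\phi_{\bm m}\|_\tau^2\le\bigl[|S_{m^\mu}(t)|^2\bigr]_\tau
 \qquad\text{for every }\mu .
 \label{oneD}
\end{equation}

\se{4.2. Estimating a single mode}
Put $T=\tau/L\ge2$. The next lemma is derived from \eqref{integral} in
Appendix~B.

\stm{Lemma 4.}
For an integer $m$ with $1\le|m|\le L/2$, and $A=|m|T$,
\begin{equation}
 \bigl[|S_m(t)|^2\bigr]_\tau\le\frac4L+\frac{4\log(1+A)}{A}.
\end{equation}

Given $\bm m\ne\bm0$, use \eqref{oneD} and Lemma~4 for a coordinate of
largest modulus $M$. Since $T\ge2$, we have $1+MT\le MT^2$ and
$1\le2\log T$. Together with $\log M\le\sqrt M$, these give
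\[
 \log(1+MT)\le\log M+2\log T\le4\sqrt M\log T .
\]
Thus $\|\hat\phi_{\bm m}\|_\tau^2\le4/L+16M^{-1/2}(\log T)/T$. Taking the
square root and using $r(\bm m)\le M^d$, we find
\begin{equation}
 \|\hat\phi_{\bm m}\|_\tau
 \le\frac2{\sqrt L}
 +\frac{4}{r(\bm m)^{1/(4d)}}\sqrt{\frac{\log T}{T}} .
 \label{onemode}
\end{equation}

\se{4.3. Summing over the modes}
Sums of powers of $r(\bm m)$ factorize over the coordinates. Comparing
each one-dimensional sum with an integral, we get
\begin{align*}
 \sum_{\bm m}r(\bm m)^{-1}
 &\le\Bigl(1+2\sum_{j=1}^{L}\frac1j\Bigr)^d\le(5\log L)^d,\\
 \sum_{\bm m}r(\bm m)^{-1-\frac1{4d}}
 &\le\Bigl(1+2\sum_{j=1}^{\infty}j^{-1-\frac1{4d}}\Bigr)^d\le(8d+3)^d .
\end{align*}
The vectors $|\hat\phi_{\bm m}|\Psi(t)$ and $\hat\phi_{\bm m}\Psi(t)$ have
the same norm. The triangle inequality applied to \eqref{D}, followed by
\eqref{onemode}, therefore yields
\[
 \|\hat D\|_\tau
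 \le\frac{2(5\log L)^d}{\sqrt L}+4(8d+3)^d\sqrt{\frac{\log T}{T}} .
\]
The right-hand side is at most $4(8d+3)^d\delta$, which proves
Proposition~2. \qed

\se{Remark}
The proof of Proposition~2 works for any normalized nonnegative weight
whose function $h(z)$, $z\ge0$, is nonnegative, nonincreasing, and at most
$2/(1+z)^2$. The weight of Ref.~\cite{HK} has $h(z)=\max\{0,1-z/2\}$,
which qualifies. By Lemma~3, we thus also recover their second-moment
estimate (Proposition~2 there). For that weight, the last line of
\eqref{majorant} equals their integrated squared level count
$\mathcal I_{\bm m}$ divided by $V^2$. The two proofs bound the same
quantity, and ours is shorter because it never resolves that quantity in
energy.

\se{5. Conclusion}
We have reproved the Hara--Koike theorem with its full rate, for every
initial state and in every dimension. The many-body state enters only
through the bound $\|v_{\bm k}\|\le1$, and what remains is the spreading
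of one particle on a ring. The comparison \eqref{majorant} holds for any
translation-invariant hopping, so it reduces the same question for other
dispersion relations to the mean square of a scalar exponential sum. It
relies on each term of a density mode evolving by a pure phase, and it
does not cover interacting systems.

\section*{END MATTER}

Both lemmas use the elementary inequality
\begin{equation}
 |\sin(\pi z/L)|\ge2|z|/L\qquad(|z|\le L/2).
 \label{jordan}
\end{equation}

\se{A. Proof of Lemma 3}
Inverting \eqref{modes} and using $\hat\phi_{\bm0}=N/V$, we have
\[
 \hat\rho_B-\frac NV=\Bigl(\frac Ll\Bigr)^d
 \sum_{\bm m\ne\bm0}\hat\phi_{\bm m}\,
 \Bigl(\frac1V\sum_{\bm x\in B}e^{-2\pi i\bm m\cdot\bm x/L}\Bigr).
\]
The last bracket is a product of $d$ geometric sums, each divided by $L$.
The $\mu$th factor has modulus at most $1$ if $m^\mu=0$, and at most
$1/|L\sin(\pi m^\mu/L)|\le1/|m^\mu|$ otherwise. The bracket is thus
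bounded in modulus by $1/r(\bm m)$. Since $L/l\le n$, the lemma
follows. \qed

\se{B. Proof of Lemma 4}
Two applications of the sum-to-product formulas give
\begin{equation}
 |\omega_m(k)-\omega_m(k')|
 =8\Bigl|\sin\frac{\pi m}L\,\sin\frac{\pi u}L\,\cos\frac{\pi w}L\Bigr|,
 \label{product}
\end{equation}
with $u=k-k'$ and $w=k+k'+m$. The right-hand side depends only on $u$ and
$w$ modulo $L$. The map $(k,k')\mapsto(u,w)$ on $\Z_L^2$ is at most
two-to-one, since $2k=u+w-m$ and $k'=k-u$. Moreover,
$8\tau|\sin(\pi m/L)|\ge A$ by \eqref{jordan}. Expanding $|S_m|^2$ and
using that $h$ decreases, we obtain
\[
 \bigl[|S_m(t)|^2\bigr]_\tau\le\frac2{L^2}\sum_{u,w\in\Z_L}
 h\Bigl(A\Bigl|\sin\frac{\pi u}L\Bigr|\Bigl|\cos\frac{\pi w}L\Bigr|\Bigr).
\]

For any real $\theta$, arrange the $L$ numbers $|\sin(\pi(u+\theta)/L)|$,
$u\in\Z_L$, as $s_0\le\dots\le s_{L-1}$. Then $s_p\ge p/L$. Indeed, the
representatives of the points $u+\theta$ in $(-L/2,L/2]$ have unit
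spacing, so among any $p+1$ of them one has modulus at least $p/2$, and
\eqref{jordan} applies. Using this with $\theta=0$ for the sine and
$\theta=L/2$ for the cosine gives
\begin{align*}
 \bigl[|S_m(t)|^2\bigr]_\tau
 &\le\frac2{L^2}\sum_{p,q=0}^{L-1}h\Bigl(A\,\frac pL\,\frac qL\Bigr)\\
 &\le\frac4L+2\int_0^1\!\!\int_0^1h(Axy)\,dx\,dy .
\end{align*}
In the last step, fewer than $2L$ terms have $pq=0$, and each of them
equals one. Every other term is at most the mean of $h(Axy)$ over the
square $[\frac{p-1}L,\frac pL]\times[\frac{q-1}L,\frac qL]$. Finally,
$h(z)\le2/(1+z)^2$, and \eqref{integral} completes the proof. \qed

\se{C. Optimality of the order $L$}
The following is the standard bound on the current through a boundary.
Suppose that $\kappa=N/V-\varepsilon\bar\rho>0$ and $N\le V-l^d$, and
start from a configuration in which a cell $B\in\mathcal C$ is empty.
Only the $2dl^{d-1}$ bonds leaving $B$ contribute to
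$[\hat H,\hat\rho_B]$, each with norm at most $2l^{-d}$. Hence
$\langle\hat\rho_B\rangle_t\le4d|t|/l$. By \eqref{neq},
$\kappa(1-\Pneq)\le\hat\rho_B$. Since $l\ge L/n$, it follows that
$\langle\Pneq\rangle_t\ge1/2$ for all $|t|\le\kappa L/(8dn)$.

\end{document}
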